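\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\kk}{\Bbbk}
\nc{\Ql}{\overline{\mathbb Q}_\ell}
\nc{\Fq}{{\mathbb F}_q}
\nc{\Gm}{{\mathbb G}_m}
\nc{\PP}{{\mathbb P}}
\nc{\Bun}{\on{Bun}}
\nc{\Coh}{\on{Coh}}
\nc{\Aut}{\on{Aut}}
\nc{\Hom}{\on{Hom}}
\nc{\Ext}{\on{Ext}}
\nc{\Cone}{\on{Cone}}
\nc{\Fl}{\on{Fl}}
\nc{\Spr}{\on{Spr}}
\nc{\Av}{\on{Av}}
\nc{\res}{\on{res}}
\nc{\ev}{\on{ev}}
\nc{\He}{\on{H}}
\nc{\RG}{R\Gamma}
\nc{\pH}{{}^p\!H}
\nc{\A}{{\mathcal A}}
\nc{\cC}{{\mathcal C}}
\nc{\E}{{\mathcal E}}
\nc{\F}{{\mathcal F}}
\nc{\I}{{\mathcal I}_\psi}
\nc{\K}{{\mathcal K}}
\nc{\LL}{{\mathcal L}}
\nc{\OO}{{\mathcal O}}
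\nc{\W}{{\mathcal W}}
\nc{\ep}{\varepsilon}
\nc{\one}{{\mathbf 1}}
\nc{\sh}[1]{\langle #1\rangle}

\title{On descent in the geometric Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\ssec{Background}
Let $\Bun_n$ be the stack of rank $n$ vector bundles on a smooth complete
curve $X$, and let $E$ be an irreducible local system of rank $n$ on $X$.
The geometric Langlands conjecture asks for a perverse sheaf $\Aut_E$ on
$\Bun_n$, irreducible on every component, on which the Hecke functor acts
with eigenvalue $E$. V.~Drinfeld \cite{Dr} constructed it for $n=2$. For
general $n$, G.~Laumon \cite{La1,La2} defined a complex $\Aut'_E$ on the
stack $\Bun'_n$ of pairs $(M,s:\Omega^{n-1}\hookrightarrow M)$ and
predicted that it descends to $\Bun_n$.

The main theorem of E.~Frenkel, D.~Gaitsgory and K.~Vilonen \cite{FGV}
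says that $\Aut_E$ exists whenever $E$ satisfies a certain vanishing
conjecture. Over a finite field they deduced the latter from the work of
L.~Lafforgue \cite{Lf}, and Gaitsgory \cite{Ga} later proved it in
general. We give a short proof of the main theorem of \cite{FGV}, with the
same hypothesis and the same conclusion. No result of \cite{FGV} or
\cite{Ga} is used.

The simplification lies chiefly in the descent. In \cite{FGV} one shows
that the Euler characteristic of the stalk of $\Aut'_E$ at $(M,s)$ does
not depend on $s$. Drinfeld's compactification and a theorem of Deligne
make this number independent of $E$. One then specializes to a finite
field, chooses an $E$ for which automorphic induction \cite{AC} supplies a
cusp form, and compares $\Aut'_E$ with this form by \cite{FGKV}. The same
form is used to prove that $\Aut_E\neq0$. Laumon's exposition \cite{La3}
also goes through Euler characteristics, and the ramified variant
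\cite{He} obtains descent from Lafforgue's theorem. The categorical
results of \cite{GR} rest on the proof of the categorical conjecture in
characteristic zero.

We observe that descent follows from the existence of a central character.
The stalks of $\Aut'_E$ at $(M(D),s)$ and at $(M,s)$ differ by a line that
depends only on the effective divisor $D$. So, in the projective space of
maps $\Omega^{n-1}\to M\otimes\Omega$, the complex $\Aut'_E$ is constant
along the linear subspace
$$\{s\otimes\omega \mid \omega\in H^0(X,\Omega)\},$$
with value its stalk at $(M,s)$. By the weak Lefschetz theorem, the lowest
cohomology of a perverse sheaf on a projective space can be computed on
\emph{any} linear subspace of positive dimension. Applied in families,
this expresses $\Aut'_E$ by a formula in which $s$ does not occur. The
argument works directly over the given field and involves no automorphic
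forms.

\ssec{Contents}
Sect.~1 states the theorem and Sect.~2 recalls Laumon's construction.

In Sect.~3 we prove cleanness, the only step that uses the vanishing
conjecture. The argument is that of \cite[Sect.~5]{FGV}, arranged so that
the induction on torsion disappears.

In Sect.~4 we prove the Hecke property on $\Bun'_n$. In \cite{FGV} this is
derived from the theory of Whittaker sheaves. We use only a count of Young
tableaux, which is due to B.~C.~Ng\^o \cite{Ng}. It gives the central
character first, and the Hecke property then follows by a form of Cramer's
rule.

Sect.~5 contains the descent argument, which we have not found in the
literature, and completes the proof. The final extension to all of
$\Bun_n$ by twisting is as in \cite{La2,FGV}.

Sect.~6 is included for completeness. It verifies the hypothesis over a
finite field by the method of \cite[Sect.~10]{FGV}.

\ssec{Notation and conventions}\label{conv}
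As in \cite{FGV}, the ground field $\kk$ is any field of characteristic
$p>0$, and $X$ is geometrically connected of genus $g>1$, with canonical
bundle $\Omega$. We use $\Ql$-sheaves on stacks \cite{LO}, and Weil
sheaves if $\kk$ is finite. ``Irreducible'' means geometrically
irreducible. We fix a square root of the Tate twist and put
$\sh{i}=[i](i/2)$. The Artin--Schreier sheaf of a non-trivial character is
denoted by $\I$. We write $\K(y)$ for the pull-back of a complex $\K$ to a
point, or to a family of points, $y$.

The following standard facts will be used.
\begin{enumerate}
\item[(a)] If $f$ is affine, then $f_!$ is left exact for the perverse
$t$-structure (Artin's theorem, \cite[4.1]{BBD}).
\item[(b)] If $f$ is smooth and surjective with geometrically connected
fibers of dimension $r$, then $f^*[r]$ is $t$-exact, is fully faithful on
perverse sheaves, and preserves irreducibility \cite[4.2]{BBD}.
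\item[(c)] The Fourier transform on a vector bundle, shifted by the rank,
preserves irreducible perverse sheaves \cite[1.3]{La4}.
\item[(d)] For a $\Gm$-equivariant complex $\K$ on a vector bundle with
projection $\pi$ and zero section $i$, one has $i^!\K\simeq\pi_!\K$ (the
contraction principle, see \cite{Br}).
\end{enumerate}

\section{Hecke eigensheaves and the vanishing conjecture}

\ssec{The Hecke functor}
For $x\in X$ and $M\in\Bun_n$, let $\PP_x(M)\simeq\PP^{n-1}$ be the space
of bundles $M\subset M'\subset M(x)$ with $M'/M$ of length one. The Hecke
functor sends a complex $\K$ on $\Bun_n$ to the complex
\begin{equation}\label{hecke}
\He(\K)(x,M)=\RG\bigl(\PP_x(M),\K(M')\bigr)\sh{n-1}
\end{equation}
on $X\times\Bun_n$. A \emph{Hecke eigensheaf} with respect to $E$ is a
non-zero $\K$ with an isomorphism $\He(\K)\simeq E\boxtimes\K$ that is
\emph{symmetric}: its iterate $\He(\He(\K))\simeq E\boxtimes E\boxtimes\K$
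is $S_2$-equivariant away from the diagonal of $X\times X$.

\ssec{Laumon's sheaf}
Let $\Coh_k$ be the stack of coherent sheaves of generic rank $k$. For a
torsion sheaf $T$ of length $d$, let $\Fl(T)$ be the scheme of complete
flags of subsheaves of $T$, and let $x_1,\dots,x_d$ be the supports of the
graded pieces of a flag. Put
$$\Spr(T)=\RG(\Fl(T),E_{x_1}\otimes\dots\otimes E_{x_d}).$$
By \cite[Thm.~3.3.1]{La1}, this is a perverse sheaf on $\Coh_0$, and it is
the intermediate extension from the locus where the $x_i$ are distinct.
Hence $S_d$ acts on it. Laumon's sheaf is $\LL=\Spr^{S_d}$. If $E$ is
irreducible, so is $\LL$ for each $d$.

\ssec{The vanishing conjecture}
The averaging functor on $\Bun_k$ is given, up to a shift and twist, by
$$\Av^d_k(\K)(M')=\RG\bigl(\{M\subset M'\text{ of colength }d\},\,
\K(M)\otimes\LL(M'/M)\bigr).$$
The vanishing conjecture for $E$ asserts that $\Av^d_k=0$ for $0<k<n$ and
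$d>kn(2g-2)$. Applying the functor to $!$-direct images of points, we see
that this is equivalent to the vanishing of its kernel:
\begin{equation}\label{van}
\RG_c\bigl(\Hom^0(M,M'),\LL(M'/M)\bigr)=0
\end{equation}
for all bundles $M,M'$ of rank $k$ on $X_{\overline\kk}$ with
$\deg M'-\deg M>kn(2g-2)$. Here $\Hom^0$ is the variety of injective maps.

\begin{thm}[Frenkel--Gaitsgory--Vilonen]\label{main}
Let $E$ be an irreducible local system of rank $n$ that satisfies the
vanishing conjecture. Then $\Bun_n$ carries a perverse Hecke eigensheaf
$\Aut_E$ with respect to $E$ whose restriction to every connected
component is irreducible.
\end{thm}

The proof occupies Sects.~2--5. It needs two classical properties of
$\LL$. The first is due to Laumon \cite[Exp.~I, Sect.~4]{La2}.

\begin{lem}\label{res}
On the stack of exact sequences $0\to T'\to T\to T''\to0$ of torsion
sheaves, restriction to the flags passing through $T'$ defines a morphism
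$$\res:\LL(T)\to\LL(T')\otimes\LL(T'').$$
For fixed $T'$ and $T''$ it induces an isomorphism on
$\RG_c(\Ext^1(T'',T'),-)$.
\end{lem}

\begin{proof}
Let $q$ send an exact sequence to $(T',T'')$. Its fibers are the stacks
$\Ext^1(T'',T')/\Hom(T'',T')$, of dimension $0$. Thus $q^!=q^*$ and
$q_!q^*=\on{id}$.

A flag in $T$ induces flags in $T'$ and $T''$ and a shuffle of their
steps. The fibers over these data classify filtered extensions, and are
again quotients of a vector space by one of the same dimension. So
$q_!\Spr(T)$ is a successive extension of copies of $\Spr\boxtimes\Spr$,
one for each shuffle. In particular, it is an intermediate extension from
the locus of distinct points. On that locus the restriction map
$q_!\Spr(T)\to\Spr\boxtimes\Spr$ carries the summand $q_!\LL(T)$
isomorphically onto $\LL\boxtimes\LL$. Hence it does so everywhere, and
both assertions follow by adjunction.
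\end{proof}

\ssec{Springer's theorem}\label{springer}
We write partitions in increasing order, $a=(0\le a_1\le\dots\le a_n)$.
For $a\in\mathbb Z^n$ put $b(a)=\sum(n-i)a_i$. Let $a$ be a partition of
$d$, and let $T$ be supported at $x$, of Jordan type $a$. By \cite{Sp,BM},
$\Fl(T)$ has dimension $b(a)$, and its top homology is the irreducible
$S_d$-module attached to $a$. The dimension of this module is the number
$f(a)$ of standard tableaux of shape $a$. Thus the top cohomology of
$\LL(T)$ is the Schur functor
\begin{equation}\label{top}
H^{2b(a)}(\LL(T))=\Hom_{S_d}\bigl(H_{2b(a)}(\Fl(T)),E_x^{\otimes d}\bigr)
\simeq E_x^a.
\end{equation}
In particular, if $T$ is semisimple of length $m\le n$, integration over
$\Fl(T)$ gives the projection onto top cohomology
\begin{equation}\label{int}
\LL(T)\to\Lambda^mE_x\sh{m-m^2}.
\end{equation}

\section{The construction of $\Aut'_E$}

\ssec{The complexes $\F_k$}
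Let $1\le k\le n$. A \emph{framed bundle} of rank $k$ is a bundle $J$ with
a complete flag of subbundles $J_i$ and isomorphisms
$J_i/J_{i-1}\simeq\Omega^{k-i}$. Each extension $J_{i+1}/J_{i-1}$ has a
class in $H^1(X,\Omega)=\mathbb A^1$. Let $\ev(J)$ be the sum of these
classes.

For $M\in\Coh_k$ and an injection $s:\Omega^{k-1}\to M$, let $Y(M,s)$ be
the scheme of framed subsheaves $J\subset M$ of rank $k$ for which
$J_1\to M$ is $s$. Define a complex on the stack of such pairs $(M,s)$ by
$$\F_k(M,s)=\RG_c\bigl(Y(M,s),\,\I(\ev(J))\otimes\LL(M/J)\bigr).$$
We index connected components by $d=d(M)=\deg M-k(k-1)(g-1)$, which is the
length of $M/J$. We also put $r_i=d-i^2(g-1)$.

\ssec{Fourier transforms}
Call $M$ \emph{good} if $\Hom(M,\Omega^{2n})=0$. Good sheaves form an open
substack $\cC_k\subset\Coh_k$. A quotient of a good sheaf is good, and so
is a sheaf with a good subsheaf of finite colength. For a good bundle $M$
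of rank $k$, Riemann--Roch gives $\deg M\ge k(4n-1)(g-1)$, whence
\begin{equation}\label{big}
d(M)>kn(2g-2).
\end{equation}

For good $M$ the space $\Hom(M,\Omega^k)$ vanishes, and so does its dual
$\Ext^1(\Omega^{k-1},M)$. Hence the spaces $\Hom(\Omega^{k-1},M)$ form a
vector bundle $\E_k\to\cC_k$ of rank $r_k$. Its dual $\E_k^\vee$
classifies extensions of $M$ by $\Omega^k$. Let
$j:\E^0_k\hookrightarrow\E_k$ be the open locus of injective maps. Passing
to the cokernel identifies $\E^0_{k+1}$ with an open substack of
$\E_k^\vee$. This holds for $k=0$ as well, with $\cC_0=\Coh_0$.

Let $(M',s')\in\E^0_{k+1}$ correspond to $e\in\Ext^1(M,\Omega^k)$. Points
$J'$ of $Y(M',s')$ correspond to framed subsheaves $J=J'/J'_1$ of $M$. We
have $M'/J'=M/J$ and $\ev(J')=\ev(J)+e\cdot s$, where $s$ is the map
$J_1\to M$. Therefore
\begin{equation}\label{four}
\F_{k+1}(M',s')=\RG_c\bigl(\Hom(\Omega^{k-1},M),\,
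(j_!\F_k)(M,s)\otimes\I(e\cdot s)\bigr).
\end{equation}

From here to the end of Sect.~5, $E$ is as in Theorem~\ref{main}. The next
statement is proved in Sect.~3.

\begin{prop}\label{clean}
For $k<n$ the map $j_!\F_k\to j_*\F_k$ on $\E_k$ is an isomorphism.
\end{prop}

\begin{cor}\label{irr}
For $k\le n$ and each $d$, the complex $\F_k[r_0+\dots+r_{k-1}]$ on
$\E^0_k$ is an irreducible perverse sheaf or zero.
\end{cor}

\begin{proof}
The complex $\F_1$ is the pull-back of $\LL$ to an open part of the vector
bundle $\E_0^\vee$, which settles the case $k=1$. By
Proposition~\ref{clean}, $j_!\F_k$ is the intermediate extension of
$\F_k$. Now use \eqref{four} and \ref{conv}(c) inductively.
\end{proof}

\ssec{Normalization}\label{norm}
On $\Bun'_n$ we set
$$\Aut'_E=\F_n\sh{r_0+\dots+r_{n-1}-r_n}.$$
The shift is $(n-1)d$ plus a constant. Let $U=\cC_n\cap\Bun_n$, and let
$\rho:U'\to U$ be the restriction of the projection $\Bun'_n\to\Bun_n$.
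Its fibers are punctured vector spaces of dimension $r_n$, which is
positive by \eqref{big}. By Corollary~\ref{irr}, $\Aut'_E[r_n]$ is an
irreducible perverse sheaf or zero on each component of $U'$.

\section{Cleanness}

In this section we prove Proposition~\ref{clean}. We may assume that
$\kk=\overline\kk$. We must show that the $!$-stalks of $j_!\F_k$ vanish
outside $\E_k^0$. A point outside $\E_k^0$ has the form
$(N\oplus T,(0,\bar s))$, where $N$ is a good bundle, $T$ is torsion, and
$\bar s\in\Hom(\Omega^{k-1},T)$.

\ssec{Contraction}
Let $B$ be the stack of such triples $(N,T,\bar s)$. Let $V$ classify
exact sequences $0\to N\to M\to T\to0$, with $N$ and $T$ as above,
together with a map $s:\Omega^{k-1}\to M$. The projection $\pi:V\to B$ is
a vector bundle with fiber $\Ext^1(\Cone(\bar s),N)$, since the other
groups $\Ext^i(\Cone(\bar s),N)$ vanish. The points that concern us are
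the images in $\E_k$ of points of its zero section.

The map $V\to\E_k$ is smooth, because $V$ is open in a relative Quot
scheme and $\Ext^1(N,T)=0$. It is also invariant under dilations of $V$,
which merely rescale the map $N\to M$. By \ref{conv}(d), it is therefore
enough to show that $j_!\F_k$ has no compactly supported cohomology on the
fibers of $\pi$.

\ssec{Cohomology of a fiber}
Fix $(N,T,\bar s)$. The cohomology in question is that of
$\I(\ev(J))\otimes\LL(M/J)$ on the scheme of extensions $M$ of $T$ by $N$
equipped with a framed subsheaf $\beta:J\hookrightarrow M$ inducing
$\bar s$. By base change we may fix in addition the framed bundle $J$ and
the composite $\bar\beta:J\to T$. Then $\ev(J)$ is constant.

Put $J'=\ker\bar\beta$ and $T''=\on{coker}\bar\beta$. Since $X$ is a
smooth curve, $\Cone(\bar\beta)\simeq J'[1]\oplus T''$. So the pairs
consisting of an extension $M$ and an arbitrary lift $\beta$ of
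$\bar\beta$ are the points $(\alpha,e)$ of
$$\Ext^1(\Cone(\bar\beta),N)=\Hom(J',N)\times\Ext^1(T'',N).$$
The triangle $N\to\Cone(\beta)\to\Cone(\bar\beta)$ shows that $\beta$ is
injective exactly when $\alpha$ is. In that case $M/J$ is the extension of
$T''$ by $N/\alpha(J')$ induced by $e$.

The map $\Ext^1(T'',N)\to\Ext^1(T'',N/\alpha(J'))$ is surjective. Hence
Lemma~\ref{res} computes the direct image along the variable $e$. Up to a
shift, we are left with
$$\RG_c\bigl(\Hom^0(J',N),\LL(N/J')\bigr)\otimes\LL(T'').$$
Since $\deg N-\deg J'\ge d(N)$, this vanishes by \eqref{big} and
\eqref{van}. \qed

\section{The Hecke property on $\Bun'_n$}

In this section only the rank of $E$ matters. We write $\F(M)$ for
$\F_n(M,s)$ and $Y(M)$ for $Y(M,s)$. A bundle containing $M$ is always
given the section induced by $s$. With this convention \eqref{hecke} makes
sense on $\Bun'_n$, and $\He$ commutes with pull-back from $\Bun_n$.

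\ssec{Two morphisms}
For bundles $M\subset M'$ of rank $n$, the scheme $Y(M)$ is closed in
$Y(M')$. Restricting to it and applying $\res$ to $M/J\subset M'/J$, we
obtain a morphism
$$\theta:\F(M')\to\F(M)\otimes\LL(M'/M)$$
on the stack of all $(s,M\subset M')$. Restriction of flags is transitive.
So for $M\subset M'\subset M''$, applying $\theta$ twice is the same as
applying it to $M\subset M''$ and then applying $\res$ to $\LL(M''/M)$.

Composing $\theta$ with \eqref{int}, or with integration over $\PP_x(M)$,
we get two morphisms of complexes on $X\times\Bun'_n$:
\begin{align*}
\zeta&:\F(M(x))\to\F(M)\otimes\Lambda^nE_x\sh{n-n^2},\\
\phi&:\RG(\PP_x(M),\F(M'))\to\F(M)\otimes E_x\sh{2-2n}.
\end{align*}
For $x\ne y$, the iterate of $\phi$ is a single application of $\theta$,
for a quotient of length two, followed by integration over
$\PP_x(M)\times\PP_y(M)$. This description does not involve an ordering of
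$x$ and $y$, so $\phi$ is symmetric.

\begin{prop}\label{heckeprop}
The morphisms $\zeta$ and $\phi$ are isomorphisms. Thus on
$X\times\Bun'_n$ we have
\begin{gather}
\Aut'_E(M(x),s)\simeq\det E_x\otimes\Aut'_E(M,s),\label{central}\\
\He(\Aut'_E)\simeq E\boxtimes\Aut'_E,\label{eigen}
\end{gather}
and the second isomorphism is symmetric.
\end{prop}

\ssec{Reduction to a local statement}
Fix geometric points $x$ and $(M,s)$. Both $\zeta$ and $\phi$ arise by
applying $\RG_c$ to morphisms of complexes on $Y(M(x))$. We may therefore
replace this scheme by a fiber of the Pl\"ucker map, which sends $J$ to
the collection of maps
$$\Omega^{(n-1)+\dots+(n-i)}=\Lambda^iJ_i\to\Lambda^i(M(x)).$$
This fixes the flag defined by $J$ in the generic fiber of $M$, and the
identifications of its graded pieces. Within such a fiber the completions
of $J$ at the different points of $X$ vary independently. The complex
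$\LL(M'/J)$ is a tensor product over these points, and $\ev(J)$ is a
constant plus a sum of local residues. Our morphisms affect only the
factor at $x$. By the K\"unneth formula it is enough to treat that factor,
which we now describe.

Choose a coordinate $t$ at $x$, trivialize $\Omega$ by $dt$, and put
$\OO=\overline\kk[[t]]$. A lattice in $\overline\kk((t))^n$ has
\emph{type} $a\in\mathbb Z^n$ if its graded pieces for the standard flag
are $t^{-a_i}\OO$. In a suitable basis $J$ runs through the lattices of
type $0$, and $M$ becomes $M_a=\bigoplus t^{-a_i}\OO e_i$. Here $a_1\ge0$,
because $s$ takes values in $M$. For an upper unitriangular matrix $u$ put
$\chi(u)=\sum\on{Res}(u_{i,i+1}dt)$. The local term of $\ev$ is
$\chi(uM_0):=\chi(u)$, and the local factor of $\F(M')$ is
$$\W(M')=\RG_c\bigl(\{J\subset M'\text{ of type }0\},\,
\I(\chi(J))\otimes\LL(M'/J)\bigr).$$
Note that $\W(uM')=\I(\chi(u))\otimes\W(M')$.

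We denote the matrix units by $e_{ij}$, the basis vectors of $\mathbb Z^n$
by $\ep_i$, and their sum by $\one$. The next lemma is a form of the
geometric Casselman--Shalika formula. Its proof follows \cite{Ng}.

\begin{lem}\label{cs}
The complex $\W(M_a)$ vanishes unless $a$ is a partition. If $a$ is a
partition, it is concentrated in degree $2b(a)$, and restriction to the
point $J=M_0$ identifies its cohomology with
$H^{2b(a)}(\LL(M_a/M_0))\simeq E_x^a$.
\end{lem}

\begin{proof}
Put $d=\sum a_i$. Let $Z_a$ be the variety of chains of lattices
$J=R_0\subset\dots\subset R_d=M_a$ with steps of length one and $J$ of
type $0$. Then
$$\W(M_a)=\bigl(\RG_c(Z_a,\I(\chi))\otimes E_x^{\otimes d}\bigr)^{S_d}.$$
Set $f(a)=0$ if $a$ is not a partition. We claim that $\dim Z_a\le b(a)$,
and that $\RG_c(Z_a,\I(\chi))$ is a space of dimension $f(a)$ in degree
$2b(a)$. This is clear if $a=0$, or if some $a_i$ is negative, in which
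case $Z_a$ is empty.

Otherwise we use induction on $d$. The lattice $R_{d-1}$ has type
$a-\ep_i$ for some $i$, and it can be written uniquely as
$$uM_{a-\ep_i},\qquad u=1+\sum_{j>i}c_jt^{a_j-a_i}e_{ij},\quad
c_j\in\overline\kk.$$
Since $u$ preserves $M_a$, this cuts $Z_a$ into strata
$\mathbb A^{n-i}\times Z_{a-\ep_i}$. The function $\chi(u)$ equals
$c_{i+1}$ if $a_i=a_{i+1}+1$, and is zero otherwise. It follows that a
stratum has no cohomology unless both $a-\ep_i$ and $a$ are partitions. If
they are, it contributes $f(a-\ep_i)$ dimensions in degree
$2(n-i)+2b(a-\ep_i)=2b(a)$. The recursion $f(a)=\sum_if(a-\ep_i)$ for
partitions proves the claim.

Let $a$ be a partition. The locus $J=M_0$ is the closed subvariety
$\Fl(M_a/M_0)$ of $Z_a$, and $\chi$ vanishes on it. Since
$\dim Z_a\le b(a)$, the $S_d$-equivariant restriction map
$$H^{2b(a)}_c(Z_a,\I(\chi))\to H^{2b(a)}(\Fl(M_a/M_0))$$
is surjective. Both sides have dimension $f(a)$, so it is bijective.
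\end{proof}

\ssec{Proof that $\zeta$ is an isomorphism}
Locally $M(x)$ is $M_{a+\one}$. Since $a_1\ge0$, either both $a$ and
$a+\one$ are partitions or neither is. In the second case both sides
vanish. In the first, Lemma~\ref{cs} identifies $\zeta$ with the map
$E_x^{a+\one}\to E_x^a\otimes\Lambda^nE_x$ that $\res$ induces on top
cohomology. In terms of \eqref{top}, this map restricts an equivariant
homomorphism to the top homology of the subvariety
$$\Fl(M_a/M_0)\times\Fl(M_{a+\one}/M_a)\subset\Fl(M_{a+\one}/M_0).$$
The two varieties have the same dimension, so we are restricting to a
non-zero subspace of an irreducible representation. Hence $\zeta$ is
injective. As $\dim E_x=n$, its source and target have equal dimensions.

\ssec{Proof that $\phi$ is an isomorphism}
The space $\PP=\PP_x(M)$ is the union of cells $\mathbb A^{i-1}$,
$1\le i\le n$, consisting of the lattices
$$uM_{a+\ep_i},\qquad u=1+\sum_{j<i}c_jt^{a_i-a_j}e_{ji}.$$
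Here $\chi(u)$ equals $c_{i-1}$ if $a_{i-1}=a_i+1$, and is zero otherwise.
By Lemma~\ref{cs} and the inequality $a_1\ge0$, a cell contributes to
$\RG(\PP,\W(M'))$ only if both $a$ and $a+\ep_i$ are partitions. It then
contributes $E_x^{a+\ep_i}$ in degree $2b(a)+2n-2$. By Pieri's rule for
$GL_n$, the source and the target of $\phi$ are thus vector spaces of the
same dimension, placed in the same degree.

It remains to prove surjectivity. We omit shifts and twists. Apply
$\theta$ to $M'\subset M(x)$ for $M'\in\PP$, and then apply \eqref{int} to
$M(x)/M'$. This gives the first arrow in
$$\W(M(x))\to\RG(\PP,\W(M'))\otimes\Lambda^{n-1}E_x
\xrightarrow{\phi\otimes1}\W(M)\otimes E_x\otimes\Lambda^{n-1}E_x.$$
By transitivity, the composite is $\theta$ for $M\subset M(x)$, followed
by integration over $\Fl(M(x)/M)$ in two stages. In other words, it is
$\zeta$ followed by the inclusion
$\Lambda^nE_x\subset E_x\otimes\Lambda^{n-1}E_x$. Since $\zeta$ is
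surjective, $\on{Im}(\phi)\otimes\Lambda^{n-1}E_x$ contains
$\W(M)\otimes\Lambda^nE_x$. Contracting with linear forms on
$\Lambda^{n-1}E_x$, we find that $\on{Im}(\phi)=\W(M)\otimes E_x$.
Proposition~\ref{heckeprop} is proved. \qed

\section{Descent of the sheaf $\Aut'_E$}

Recall the map $\rho:U'\to U$ of Sect.~\ref{norm}.

\begin{thm}\label{descent}
There is a perverse sheaf $\A$ on $U$ such that
$\Aut'_E|_{U'}\simeq\rho^*\A$.
\end{thm}

The proof uses two lemmas. The first is a standard form of the weak
Lefschetz theorem. It is essential that no genericity is assumed in it.

\begin{lem}\label{lef}
Let $\pi:P\to S$ be a projective bundle of relative dimension $N$, and let
$Q\subset P$ be a projective subbundle of relative dimension $m\ge1$. If
$\K[N]$ is perverse on $P$, then restriction induces an isomorphism
$$\pH^0(\pi_*\K)\simeq\pH^0(\pi_*(\K|_Q)).$$
\end{lem}

\begin{proof}
Locally on $S$, the complement $P-Q$ is covered by $N-m$ open sets which,
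together with their intersections, are affine over $S$. By \ref{conv}(a)
and the Mayer--Vietoris sequence, $\pi_!(\K|_{P-Q})$ lies in perverse
degrees $\ge N-(N-m-1)=m+1\ge2$.
\end{proof}

Let $|\Omega|\simeq\PP^{g-1}$ be the space of effective canonical
divisors.

\begin{lem}\label{const}
On $|\Omega|\times U'$ we have
$\Aut'_E(M(D),s)\simeq c\otimes\Aut'_E(M,s)$, where $c$ is a rank one
sheaf on $\on{Spec}\kk$.
\end{lem}

\begin{proof}
Put $m=2g-2$. The symmetric power $(\det E)^{(m)}$ is a rank one local
system on $X^{(m)}$. Its restriction to the projective space $|\Omega|$
comes from a sheaf $c$ on $\on{Spec}\kk$. So it suffices to identify the
complexes $\Aut'_E(M(D),s)$ and $(\det E)^{(m)}\boxtimes\Aut'_E$ on each
component of $X^{(m)}\times U'$.

Iterating \eqref{central} identifies their pull-backs to $X^m\times U'$.
We may assume these are non-zero. They are then irreducible perverse
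sheaves up to a shift, so the two $S_m$-equivariant structures differ by a
character. In both structures a transposition acts trivially on the stalks
at its fixed points. Hence the character is trivial, and we conclude by
taking $S_m$-invariants of the direct images.
\end{proof}

\ssec{Proof of Theorem~\ref{descent}}
Fix $d$ and put $r=r_n$. Let $\pi:P\to U$ be the bundle of lines
$l\subset\Hom(\Omega^{n-1},M\otimes\Omega)$, and let $N$ be its relative
dimension. Define a complex $\K$ on $P$ by
$$\K(M,l)=\Aut'_E(M\otimes\Omega\otimes l^{-1},s_l),$$
where $s_l$ is the tautological section. Its pull-back to the $\Gm$-torsor
of non-zero vectors in $l$ is the restriction of $\Aut'_E$ to an open part
of $U'$ on which $r_n=N+1$. Hence $\K[N]$ is perverse.

Make the base change $\rho:U'\to U$. The projective bundle $P\times_UU'$
contains the subbundle
$$Q=|\Omega|\times U',\qquad
(\on{div}\omega,M,s)\mapsto\text{the line through }s\otimes\omega,$$
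of relative dimension $g-1\ge1$. The line bundle of the universal divisor
on $X\times|\Omega|$ is $\Omega\boxtimes\OO(1)$. So the restriction of
$\K$ to $Q$ is $\Aut'_E(M(D),s)$, which by Lemma~\ref{const} is the
pull-back of $c\otimes\Aut'_E$ from $U'$. Lemma~\ref{lef}, applied to the
pull-back of $\K[r]$, now gives
$$\rho^*\bigl(\pH^0(\pi_*\K)\bigr)[r]\simeq
\pH^0\bigl(\RG(\PP^{g-1})\otimes c\otimes\Aut'_E[r]\bigr)
=c\otimes\Aut'_E[r].$$
Thus $\A=c^{-1}\otimes\pH^0(\pi_*\K)$ has the required property. \qed

\ssec{Proof of Theorem~\ref{main}}
By Sect.~\ref{norm}, $\A$ is irreducible or zero on each component of $U$.
Upper modifications of good bundles are good, so $\He(\A)$ is defined on
$X\times U$. By \ref{conv}(b), the isomorphism \eqref{eigen} descends to a
symmetric isomorphism $\He(\A)\simeq E\boxtimes\A$.

Let $\tau$ be the automorphism $M\mapsto M\otimes\Omega$ of $\Bun_n$. The
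open substacks $U_i=\tau^{-i}(U)$, $i\ge0$, increase and exhaust $\Bun_n$.
Lemma~\ref{const}, taken at a rational point of $|\Omega|$, gives
$\tau^*\A|_U\simeq c\otimes\A$. Hence the sheaves
$c^{-i}\otimes(\tau^i)^*\A$ on the $U_i$ glue to a perverse sheaf $\Aut_E$
on $\Bun_n$. It is irreducible or zero on each component, and
$\tau^*\Aut_E\simeq c\otimes\Aut_E$.

Since $\tau^*$ commutes with $\He$, we have a symmetric isomorphism
$\He(\Aut_E)\simeq E\boxtimes\Aut_E$ over every $X\times U_i$. By
irreducibility, two consecutive ones differ by a scalar on each component
of $X\times U_i$. Multiplication by such scalars preserves symmetry. After
rescaling them successively, we can therefore glue these isomorphisms over
$X\times\Bun_n$.

Finally, we check that no component of $\Aut_E$ is zero. Take
$M=\Omega^{n-1}\oplus\dots\oplus\Omega\oplus\OO_X$, and let $s$ be the
inclusion of the first summand. Every $J\in Y(M,s)$ equals $M$, and its
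flag is the Harder--Narasimhan filtration. So $Y(M,s)=\Gm^{n-1}$, the
function $\ev$ is zero on it, and $\Aut'_E(M,s)\ne0$. By \eqref{central},
$\Aut'_E(M(D),s)\neq0$ for every effective $D$. For large $D$ the bundle
$M(D)$ is good, so $\Aut_E\ne0$. If $\Aut_E$ is non-zero in degree $d$,
the Hecke property shows that it is non-zero in degree $d+1$. Periodicity
under $\tau$ then shows that it is non-zero in all degrees. \qed

\section{The vanishing conjecture over $\Fq$}

By \cite{Ga}, the hypothesis of Theorem~\ref{main} always holds. Over a
finite field it also follows from two results of Lafforgue
\cite[Thms.~VI.9 and VII.6]{Lf}:
\begin{enumerate}
\item[(i)] the Satake parameters of a cuspidal Hecke eigenfunction on
$\Bun_k(\Fq)$ are the Frobenius classes of a local system of rank $k$;
\item[(ii)] an irreducible local system becomes pure after a twist by a
character of the Weil group of $\Fq$.
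\end{enumerate}

\begin{prop}
If $\kk=\Fq$, every irreducible local system $E$ satisfies the vanishing
conjecture, and hence the conclusion of Theorem~\ref{main}.
\end{prop}

\ssec{Vanishing at the level of functions}
Let $h^d_k$ be the spherical Hecke operator on functions on $\Bun_k(\Fq)$
defined by $\Av^d_k$. On torsion sheaves supported at $x$, the complex
$\LL$ is, up to a shift and twist, the sum over Jordan types $a$ of their
intersection complexes tensored with $E_x^a$ (\cite[Sect.~3]{La1},
\cite[Sect.~4.2]{FGKV}). The Satake transforms of these intersection
complexes are the Schur polynomials \cite{Lu}. By Cauchy's identity, the
Satake transform of $h^d_k$ at a parameter $(\gamma_x)$ is therefore, up
to normalization, the coefficient of $z^d$ in
$$\prod_{x\in|X|}
\det\bigl(1-z^{\deg x}\,\gamma_x\otimes\on{Fr}_x|_{E}\bigr)^{-1}.$$

We show by induction on $k<n$ that $h^d_k=0$ for $d>kn(2g-2)$. The product
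above is multiplicative in direct sums of parameters. So the constant term
for $GL_{k_1}\times GL_{k_2}$ intertwines $h^d_k$ with a linear
combination of the operators $h^{d_1}_{k_1}\otimes h^{d_2}_{k_2}$,
$d_1+d_2=d$. Each of these is zero, because $d_i>k_in(2g-2)$ for some $i$.
Hence for a finitely supported function $f$, the function $h^d_kf$ is
finitely supported and cuspidal.

By (i), its pairing with a cuspidal eigenfunction is a multiple of the
coefficient of $z^d$ in $L(\sigma\otimes E,z)$, for some local system
$\sigma$ of rank $k$. As $E$ is irreducible and $k<n$, the geometric
cohomology of $\sigma\otimes E$ is concentrated in degree $1$. This
$L$-function is therefore a polynomial of degree $kn(2g-2)$. So $h^d_kf$
is orthogonal to all cuspidal eigenfunctions, and it must be zero. The
same holds over every finite extension of $\Fq$.

\ssec{Conclusion of the proof}
By (ii) we may assume that $E$, and hence $\LL$, is pure. The map
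$(M\subset M')\mapsto(M,M'/M)$ is smooth, and the map
$(M\subset M')\mapsto M'$ is projective. So if $\K$ is a pure perverse
sheaf, $\Av^d_k(\K)$ is pure \cite[5.1]{BBD}. Its trace functions vanish
over all finite extensions of $\Fq$. On any smooth chart of finite type
its class in the Grothendieck group is therefore zero \cite[1.1.2]{La4}.
Its perverse cohomology sheaves have different weights and cannot cancel,
so $\Av^d_k(\K)=0$.

By d\'evissage, which is finite over each open substack of finite type,
$\Av^d_k$ annihilates all mixed complexes. These include the $!$-direct
images of points defined over finite fields, and \eqref{van} follows. \qed

\end{document}
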